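# Finding All Equilibria of Low-Rank Games

Claude

*Autonomous unpublished manuscript*

## Abstract

The rank of a two-player game is the rank of the sum of its payoff matrices. In a game of rank one, a single Nash equilibrium can be found in polynomial time, but there may be exponentially many. Adsul, Garg, Mehta, Sohoni and von Stengel (2021) asked whether this number becomes polynomial after a small random perturbation, and whether all equilibria can be listed in time polynomial in the input and the output. We settle both questions.

1. For perturbed games the answer is yes, for every fixed rank. If each strategy of an $m\times n$ game of rank $k$ with payoffs in $[-1,1]$ receives a Gaussian bonus with standard deviation $\sigma\le1$, the expected number of equilibria is $O(\sqrt k\,(m+n)^{3/2}/\sigma)^k$. All of them can be found by solving polynomially many linear programs in expectation. The main tool is the merging identity for a product of two linear functions, which Zheng and Chen (2021) used to design advertisements for information products.
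2. For unperturbed games the answer is no, unless P = NP. Deciding whether a second equilibrium exists is NP-complete even if the game is zero-sum in all cells but one. With two such cells, finding one equilibrium is PPAD-complete.

## 1 Introduction

Many economic interactions combine a conflict over transfers with a simple source of joint surplus. Consider a seller who chooses a quality and a buyer who chooses a quantity. The payment between them may be an arbitrary function of both choices, but it cancels when their payoffs are added. What remains is proportional to quality times quantity. Such a game has rank one.

Zero-sum games have rank zero, and one linear program describes all their equilibria. At rank one, binary search still finds an equilibrium. However, an analyst who wants to know whether the prediction is unique, or which equilibrium is best, needs the whole set. An $n\times n$ game of rank one can have $2^n-1$ equilibria (Adsul et al., 2021).

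In this work, we study the problem of computing the whole set. Adsul et al. leave two questions about it open. The first is whether Gaussian noise makes the expected number of equilibria, and the number of pieces of the parametric path on which they lie, polynomial. The second is whether some algorithm lists all equilibria in time polynomial in the sizes of the input and the output. They note that even finding a second equilibrium might be NP-hard.

Our starting point comes from a different problem. Zheng and Chen (2021) write the revenue of an information seller as a product $R\cdot C$ and examine her signals in the $(R,C)$-plane. Merging two signals changes the product by a multiple of $\Delta R\cdot\Delta C$, so two optimal signals cannot be joined by a line of negative slope. We apply the same operation to two equilibria. Here $\Delta R\cdot\Delta C$ turns out to be the total regret of playing each equilibrium against the other. Equilibria with different supports and clear margins must therefore be far apart in the plane, and only a few of them fit.

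We consider two settings: (1) the payoffs are slightly perturbed; (2) the payoffs are arbitrary.

### 1.1 Our Results

We first answer the question about perturbed games, for all ranks.

**Theorem 1.1 (Informal).** *For every fixed rank, a game perturbed by Gaussian noise of size $\sigma$ has $\mathrm{poly}(m,n,1/\sigma)$ equilibria in expectation. An algorithm that is correct on every input finds all of them by solving $\mathrm{poly}(m,n,1/\sigma)$ linear programs in expectation.*

One random number per strategy is enough. The result also holds when every entry of the zero-sum part is perturbed.

We then show that the noise is needed.

**Theorem 1.2 (Informal).** *For games that are zero-sum except in one cell, it is NP-complete to decide whether there is a second equilibrium, and #P-hard to count the equilibria. No output-polynomial enumeration algorithm exists for rank one unless P = NP.*

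**Theorem 1.3 (Informal).** *For games that are zero-sum except in two cells, it is PPAD-complete to find one equilibrium.*

### 1.2 Related Work

Kannan and Theobald (2010) introduced the rank hierarchy and gave an approximation scheme for fixed rank. Theobald (2009) and Adsul et al. (2021) enumerate the equilibria of rank-one games by parametric linear programming, which takes exponential time in the worst case. We use their parametric formulation. For unrestricted rank, deciding uniqueness is hard (Gilboa and Zemel, 1989), and noise does not make it easy to find an equilibrium (Chen, Deng and Teng, 2009).

Mehta (2018) proved PPAD-hardness for rank three by encoding a circuit in a linear program with geometrically decreasing weights. We borrow this encoding. Her reduction turns $k$ feedback variables into rank $k+1$, whereas ours uses $k$ cells, which is what lets us reach rank one. Adsul et al. report an unpublished proof of PPAD-hardness for rank two by Chen and Paparas. In Theorem 1.3 we claim only the restriction to two cells as new. Reading many bits from one number with tent maps is a familiar device (e.g. Telgarsky, 2016). Related one-parameter hardness results include Pardalos and Vavasis (1991) and Sugishita and Carvalho (2025).

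Smoothed bounds for parametric linear programs begin with Spielman and Teng (2004). As Adsul et al. point out, the standard model does not cover the programs that arise from games. The principle that a typical perturbed basis has large slacks appears in Kelner and Spielman (2006) and Bach and Huiberts (2025). Kelner and Nikolova (2007) give smoothed bounds for low-rank quasi-concave minimization.

The splitting and merging arguments of Zheng and Chen build on Rayo and Segal (2010). These works use the identity to locate the optimum of a disclosure problem. We use it to count solutions, together with the change of coordinates of Minty (1962).

## 2 Model

A game is a pair of $m\times n$ matrices $(A,B)$. The players choose mixed strategies $x\in\Delta_m$ and $y\in\Delta_n$, and receive $x^\top Ay$ and $x^\top By$. We write $d=m+n$ and let $H$ bound the absolute values of all entries.

**Definition 2.1.** The *rank* of the game is $k=\operatorname{rank}(A+B)$. We assume $k\ge1$.

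**Example 2.1** (Adsul et al., 2021). With quality $a_i$, quantity $b_j$ and payment $p_{ij}$, the seller receives $p_{ij}-\alpha a_ib_j$ and the buyer receives $\beta a_ib_j-p_{ij}$. The sum is $(\beta-\alpha)ab^\top$.

**Factorization.** We can write $A+B=\sum_{l=1}^k a_lb_l^\top$ with $\|a_l\|_\infty\le1$ and $\|b_l\|_\infty\le2H$. To do so, take a nonsingular $k\times k$ submatrix of $A+B$ with the largest absolute determinant, and let the $b_l$ be the rows that meet it. Cramer's rule bounds the coefficients $a_l$. Define
$$R(x)=(a_l\cdot x)_{l\le k}\in[-1,1]^k,\qquad C(y)=(b_l\cdot y)_{l\le k}\in[-2H,2H]^k .$$
The total payoff is then $\langle R(x),C(y)\rangle$.

**Perturbation.** In the *bonus model*, the payoffs are
$$x^\top Ay+r\cdot x\qquad\text{and}\qquad x^\top By+w\cdot y,$$
where $\xi=(r,w)\sim N(0,\sigma^2I_d)$. In the *entrywise model*, the game is $(A+G,B-G)$, where $G$ has independent $N(0,\sigma^2)$ entries.

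**Enumeration problem.** The goal is to list polytopes whose union is the set of Nash equilibria. Perturbed payoffs are real numbers, so we measure the running time by the number of linear programs solved. Each has size polynomial in $d$.

## 3 Perturbed Games

We work in the bonus model. We first cover the equilibria by polytopes indexed by pairs of supports. We then show that only a few of these polytopes are nonempty, and that a graph search finds them all.

### 3.1 Parametric Formulation

For $\lambda\in[-1,1]^k$, let $b(\lambda)=\sum_l\lambda_lb_l$. Let $\Gamma_\lambda$ be the zero-sum game in which the row player receives
$$x^\top Ay+r\cdot x-(b(\lambda)+w)\cdot y .$$

**Definition 3.1.** A *solution* is a tuple $(\lambda,x,y,u,v,s,t)$ with $\lambda\in[-1,1]^k$, $x\in\Delta_m$, $y\in\Delta_n$, $u,v\in\mathbb R$ and $s,t\ge0$, such that
$$r=u\mathbf 1-Ay-s,\qquad w=v\mathbf 1+A^\top x-b(\lambda)-t, \tag{1}$$
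and $x\cdot s=y\cdot t=0$.

Equivalently, $(x,y)$ is a saddle point of $\Gamma_\lambda$, and $s,t$ list the regrets of the pure strategies. The triple $(\lambda,x,y)$ determines the other components.

**Definition 3.2.** For nonempty $S\subseteq[m]$ and $T\subseteq[n]$, let $Z_{S,T}$ be the set of solutions in which $x$ vanishes outside $S$, $s$ vanishes on $S$, $y$ vanishes outside $T$, and $t$ vanishes on $T$. The pair $(S,T)$ is *live* if $Z_{S,T}\ne\emptyset$. Let $L$ be the number of live pairs.

Each $Z_{S,T}$ is a polytope, because the vanishing conditions imply complementarity. For $k=1$, these polytopes cover the path followed by Adsul et al. over the range of parameters that can contain an equilibrium.

**Proposition 3.1.** *The Nash equilibria are exactly the pairs $(x,y)$ that occur in a solution with $\lambda=R(x)$. With probability one, there are at most $L$ equilibria.*

We give the proof in Appendix A.1.

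### 3.2 Properties of the Solutions

We make three observations. The first is the merging identity.

**Lemma 3.1.** *Any two solutions satisfy*
$$\langle\lambda-\lambda',\,C(y)-C(y')\rangle=x\cdot s'+x'\cdot s+y\cdot t'+y'\cdot t .$$

*Proof.* Every tuple that satisfies (1), with $x\in\Delta_m$ and $y\in\Delta_n$, has
$$x\cdot s+y\cdot t=u+v-r\cdot x-w\cdot y-\langle\lambda,C(y)\rangle. \tag{2}$$
Both sides vanish at a solution. Merge the two solutions by taking their midpoint, which still satisfies (1). The left side of (2) becomes $\frac14(x\cdot s'+x'\cdot s+y\cdot t'+y'\cdot t)$. On the right side, the linear terms are averaged, and the product equals its average minus $\frac14\langle\lambda-\lambda',C(y)-C(y')\rangle$. Equating the two sides proves the lemma. ∎

For $k=1$, the points $(\lambda,C(y))$ therefore form a chain with no negative slopes, like the optimal signals of Zheng and Chen. Our second observation is that margins separate these points.

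**Definition 3.3.** A pair $(S,T)$ is *$\tau$-robust* if some solution in $Z_{S,T}$ gives probability at least $\tau/d$ to every strategy in $S$ and $T$, and regret at least $\tau H$ to every other strategy.

**Lemma 3.2.** *For every $\xi$ and every $\tau\in(0,1]$, at most $(5\sqrt{kd}/\tau)^k$ pairs are $\tau$-robust.*

*Proof.* For each robust pair, fix a solution as in Definition 3.3 and map it to
$$\Pi=\lambda+\frac{C(y)}{2H}\in[-2,2]^k .$$
Two different pairs disagree on some strategy. It has probability at least $\tau/d$ in one solution and regret at least $\tau H$ in the other. All terms on the right side of Lemma 3.1 are nonnegative, so
$$\langle\lambda-\lambda',C(y)-C(y')\rangle\ge\tau^2H/d .$$
Since $\|p+q\|_2^2\ge4\langle p,q\rangle$, we obtain $\|\Pi-\Pi'\|_2^2\ge2\tau^2/d$.

Cover $[-2,2]^k$ by $\lceil4\sqrt{kd}/\tau\rceil^k\le(5\sqrt{kd}/\tau)^k$ cubes of side $\tau/\sqrt{kd}$. Each cube has squared diameter $\tau^2/d$, so it contains at most one of the points. ∎

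Third, a pair is nearly as likely to be robust as to be live.

**Lemma 3.3.** *Let $\tau=1/\big(8d(1+H/\sigma)\big)$. If $(S,T)$ is live with probability $p\ge2^{-d}$, then it is $\tau$-robust with probability at least $p/2$.*

The proof is in Appendix A.2. The idea is to shrink the set of bonuses that make the pair live toward a point with large margins. This creates a margin everywhere and loses little Gaussian measure.

### 3.3 All Equilibria by Linear Programs

**Theorem 3.1.** *In the bonus model, both $L$ and the number of equilibria have expectation at most*
$$1+2\Big(40\sqrt k\;d^{3/2}\,(1+H/\sigma)\Big)^k .$$

*Proof.* There are fewer than $2^d$ pairs, so those that are live with probability below $2^{-d}$ contribute at most $1$ to $\mathbb E[L]$. By Lemma 3.3, the others contribute at most twice the expected number of $\tau$-robust pairs. Lemma 3.2 bounds this number, and Proposition 3.1 gives the claim about equilibria. ∎

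**Corollary 3.1.** *In the entrywise model, with the entries of $A$ and $B$ in $[-1,1]$, both expectations are at most*
$$\Big(O\big(\sqrt k\,d^2\,(1/\sigma+\sqrt{k+\log d}\,)\big)\Big)^k .$$
*For rank one this is $O\big(d^2(1/\sigma+\sqrt{\log d})\big)$.*

Here $L$ refers to the game $(A+G,B-G)$ with zero bonuses. The proof is in Appendix A.3.

Exponential dependence on $k$ is unavoidable. The coordination game $(I_k,I_k)$ keeps an equilibrium on each of its $2^k-1$ common supports whenever all bonuses are smaller than $1/(2k)$ in absolute value.

We now give the algorithm. Two pairs are *neighbors* if they differ by adding or removing one strategy.

1. Solve $\Gamma_0$. The supports of a saddle point form a live pair.
2. Run breadth-first search on the live pairs, testing each neighbor with one linear program.
3. For each live pair, output $Z_{S,T}\cap\{\lambda=R(x)\}$ if this polytope is nonempty.

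**Theorem 3.2.** *On every input, the algorithm outputs all Nash equilibria and solves $O(dL)$ linear programs. For fixed $k$, the expected number of linear programs is polynomial in $d$ and $H/\sigma$ in both models.*

*Proof.* By Proposition 3.1, Theorem 3.1 and Corollary 3.1, it suffices to show that the search reaches every live pair.

The set $Z$ of all solutions is compact. Its projection onto the cube $[-1,1]^k$ has nonempty convex fibers, namely the sets of saddle points. Hence $Z$ is connected. Since $Z$ is the finite union of the closed sets $Z_{S,T}$, any two nonempty ones are joined by a sequence in which consecutive sets intersect.

Suppose that a solution lies in both $Z_{S,T}$ and $Z_{S',T'}$. Move from $(S,T)$ to $(S\cup S',T\cup T')$ by adding one strategy at a time, and then to $(S',T')$ by removing one at a time. Every pair along the way contains the supports of this solution and consists of strategies with zero regret. So all these pairs are live. ∎

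## 4 General Problem

We now remove the noise and set $r=w=0$. Our reductions share one construction, in which every feedback connection of a network costs one non-zero-sum cell.

### 4.1 Games from Networks

Write $[z]_+=\max\{z,0\}$.

**Definition 4.1.** A *network with $k$ feedbacks* has $N\ge2k$ gates and rational coefficients $\beta_i,W_{ij}$. Let $o_i=N-k+i$. The input to gate $i$ is
$$z_i(x)=1-x_{o_i}\quad(i\le k),\qquad z_i(x)=\beta_i+\sum_{j<i}W_{ij}x_j\quad(i>k).$$
A *state* is a vector with $x_i=[z_i(x)]_+$ for all $i$. It is *regular* if no $z_i(x)$ is zero.

**Lemma 4.1.** *Given a network with $k$ feedbacks, one can construct in polynomial time a game in which $A+B$ has exactly $k$ nonzero entries, with the following property. Up to a fixed linear rescaling, the row player's equilibrium strategies are exactly the states of the network. Each regular state belongs to exactly one equilibrium.*

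The full proof is in Appendix B.1. The zero-sum part of the game is the Lagrangian of a linear program that evaluates the gates. The feedback terms appear only in the column player's payoff.

### 4.2 Hardness for Rank One

**Lemma 4.2.** *Given a CNF formula with $J$ satisfying assignments, one can construct in polynomial time a network with one feedback that has exactly $2J+1$ states, all regular. One state has $x_1=0$, and the others have $x_1>0$.*

The proof is in Appendix B.2.

**Theorem 4.1.** *For games in which $A+B$ has one nonzero entry, the following hold.*

1. *Deciding whether there are at least two equilibria is NP-complete.*
2. *Counting the equilibria is #P-hard, even when there are finitely many.*
3. *Unless P = NP, no algorithm lists all equilibria in time polynomial in the sizes of the input and the output.*

*Proof.* Lemmas 4.1 and 4.2 give a game with exactly $2J+1$ equilibria. This proves both hardness claims. The first problem is in NP because the equilibrium set is a finite union of rational polytopes. If it has two points, then it has two points of polynomial size.

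For the third claim, a unique equilibrium has polynomial size. Run the enumeration algorithm for the time it is allowed on an output of that size. The formula is unsatisfiable exactly when the algorithm halts within this time and reports a single equilibrium. ∎

### 4.3 Hardness for Rank Two

We use the following result of Mehta (2018). Given a circuit for a map $F:[0,1]^2\to[0,1]^2$, built from rational constants, addition, maximum, and multiplication by rational constants, it is PPAD-hard to find a fixed point of $F$.

**Theorem 4.2.** *Finding an equilibrium is PPAD-complete for games in which $A+B$ has two nonzero entries.*

*Proof.* Membership in PPAD holds for all bimatrix games. For hardness, let $(x_1,x_2)$ be the input of the circuit. Since $\max\{p,q\}=p+[q-p]_+$, we can use one gate for each maximum and express every value in the circuit as an affine function of earlier gates. The coefficients have polynomial size.

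Let the last two gates be $x_{o_i}=[1-F_i(x_1,x_2)]_+$. In any state, $x_i=[1-x_{o_i}]_+\in[0,1]$ for $i=1,2$. Hence $x_{o_i}=1-F_i(x_1,x_2)$, and so $x_i=F_i(x_1,x_2)$. Lemma 4.1 completes the reduction. ∎

## 5 Conclusion and Future Work

We have shown that the equilibrium set of a game of fixed rank is small and easy to compute after a perturbation, while in the worst case it is hard to compute already at rank one. Several directions remain.

- What is the right dependence on $\sigma$ and $d$ in Theorem 3.1? We do not prove a matching lower bound.
- Our search visits every live pair. Can a single equilibrium of a perturbed game be found in time $f(k)\cdot\mathrm{poly}(d,1/\sigma)$?
- The reductions use payoffs of exponential magnitude. Is uniqueness still hard at rank one when the payoffs are small integers?

## A Perturbed Games

### A.1 Proof of Proposition 3.1

The row player's pure strategies earn $Ay+r$. The column player's pure strategies earn
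$$B^\top x+w=-A^\top x+b(R(x))+w .$$
So $(x,y)$ is an equilibrium exactly when (1) and complementarity hold with $\lambda=R(x)$.

The supports of an equilibrium form a live pair. It remains to show that, almost surely, no two equilibria have the same supports. Fix $(S,T)$. An equilibrium with these supports satisfies
$$r_S=u\mathbf 1-A_{S,T}\,y_T,\qquad w_T=v\mathbf 1-B_{S,T}^\top\,x_S .$$
The first right side is an affine map of $(u,y_T)$ on the space $\{\sum_j y_j=1\}$, which has dimension $|T|$. The second is an affine map on a space of dimension $|S|$. Neither map depends on $\xi$.

If one of the maps is not onto, then such an equilibrium exists with probability zero. If both are onto, then $|S|=|T|$ and both are bijections, so there is at most one such equilibrium. ∎

### A.2 Proof of Lemma 3.3

Let $\mathcal W$ be the set of tuples $(\lambda,x,y,u,v,s,t)$ that satisfy the range and sign conditions of Definition 3.1 and the vanishing conditions of Definition 3.2. This is a polyhedron that does not depend on $\xi$. Equation (1) defines a linear map from $\mathcal W$ to $\mathbb R^d$. Let $K$ be its image. The pair is live exactly when $\xi\in K$.

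**A point with large margins.** Consider the tuple in which $\lambda=0$, $u=v=0$, the strategies $x,y$ are uniform on $S,T$, and the regrets equal $H$ outside $S,T$. It belongs to $\mathcal W$. Its image $\xi_0$ has all entries in $[-2H,2H]$, so $\|\xi_0\|_2^2\le4H^2d$.

Mixing any tuple of $\mathcal W$ with weight $\tau$ on this one gives probabilities at least $\tau/d$ on $S,T$ and regrets at least $\tau H$ elsewhere. Therefore the pair is $\tau$-robust whenever
$$\xi\in K'=(1-\tau)K+\tau\xi_0 .$$

**The measure of $K'$.** A change of variables gives
$$\Pr[\xi\in K']=(1-\tau)^d\,p\;\mathbb E\left[\exp\left(\frac{\|\xi\|_2^2-\|(1-\tau)\xi+\tau\xi_0\|_2^2}{2\sigma^2}\right)\,\middle|\,\xi\in K\right].$$
The numerator in the exponent is at least $-2\tau(1-\tau)\langle\xi,\xi_0\rangle-4\tau^2H^2d$.

Let $\mu=\mathbb E[\langle\xi,\xi_0\rangle\mid\xi\in K]$ and $\alpha=1/(2\sigma H)$. By Jensen's inequality and $p\ge2^{-d}$,
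$$e^{\alpha\mu}\le\frac1p\,\mathbb E\,e^{\alpha\langle\xi,\xi_0\rangle}\le2^d\,e^{\alpha^2\sigma^2\|\xi_0\|_2^2/2}\le2^de^{d/2}.$$
Thus $\mu\le3\sigma Hd$.

Our choice of $\tau$ gives $\tau d\le1/8$ and $\tau Hd/\sigma\le1/8$. A second application of Jensen's inequality yields
$$\frac{\Pr[\xi\in K']}{p}\ge(1-\tau d)\exp\left(-\frac{3\tau Hd}{\sigma}-\frac{2\tau^2H^2d}{\sigma^2}\right)\ge\frac78\left(1-\frac38-\frac1{32}\right)>\frac12 .$$
∎

### A.3 Proof of Corollary 3.1

The linear map $(r,w)\mapsto r\mathbf 1^\top-\mathbf 1w^\top$ has operator norm at most $\sqrt d$, because
$$\|r\mathbf 1^\top-\mathbf 1w^\top\|_F\le\sqrt n\,\|r\|_2+\sqrt m\,\|w\|_2\le\sqrt d\,\|(r,w)\|_2 .$$
If $(r,w)\sim N(0,(\sigma^2/d)I_d)$, the covariance of this matrix is therefore at most $\sigma^2I$. Hence we can realize
$$G=G'+r\mathbf 1^\top-\mathbf 1w^\top,$$
where $G'$ is an independent centered Gaussian matrix whose entries have variance at most $\sigma^2$.

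Condition on $G'$. Adding a constant to all pure payoffs of a player changes no regret. So the game $(A+G,B-G)$ has the same equilibria and live pairs as $(A+G',B-G')$ with bonuses $(r,w)$. We use the same factorization of $A+B$ for both games.

Apply Theorem 3.1 with standard deviation $\sigma/\sqrt d$ and $H=1+\max_{ij}|G'_{ij}|$. The Gaussian tail bound and a union bound give
$$\Big(\mathbb E\max_{ij}|G'_{ij}|^k\Big)^{1/k}=O\big(\sigma\sqrt{k+\log d}\big).$$
Taking the expectation over $G'$ and using Minkowski's inequality proves the claim. ∎

## B General Problem

### B.1 Proof of Lemma 4.1

Set $W_{ij}=0$ for $i\le k$, and let $\bar W=\max|W_{ij}|$. Choose weights $c_j=(1+2N\bar W)^{N-j}$. They satisfy
$$c_j>2\sum_{i>j}|W_{ij}|\,c_i. \tag{3}$$

For $\theta\in(-\infty,1]^k$, define $z_i^\theta=\theta_i$ for $i\le k$, and $z_i^\theta=z_i$ for $i>k$. This cuts the feedbacks. The equations $x_i=[z_i^\theta(x)]_+$ then have a unique solution $x^*$, computed from first gate to last.

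The first $k$ entries of $x^*$ lie in $[0,1]$. By induction, $x_i^*\le\kappa^i$, where $\kappa=1+\max_i|\beta_i|+N\bar W$. Put $M_x=N\kappa^N+1$ and $M_y=2Nc_1+1$.

**The game.** The players choose points of the simplices
$$X=\Big\{x\ge0:\sum_i x_i\le M_x\Big\},\qquad Y=\Big\{y\ge0:\sum_i y_i\le M_y\Big\}.$$
Define
$$\Lambda_\theta(x,y)=c\cdot x+\sum_iy_i\big(z^\theta_i(x)-x_i\big).$$
The payoffs are
$$U_1=-\Lambda_{\mathbf 1}(x,y),\qquad U_2=\Lambda_{\mathbf 1}(x,y)-\sum_{i\le k}x_{o_i}y_i .$$
Both are affine in each player's choice. They therefore define a bimatrix game whose pure strategies are the $N+1$ vertices of each simplex, and mixed strategies correspond bijectively to points of $X$ and $Y$. The sum $U_1+U_2$ is nonzero only at the $k$ cells $(M_xe_{o_i},M_ye_i)$. All numbers have polynomial size.

Given $x\in X$, let $\theta_i=1-x_{o_i}\le1$. The column player's payoff against $x$ is $\Lambda_\theta(x,\cdot)$. With $\theta$ held fixed, the row player's payoff differs from $-\Lambda_\theta$ by a function of $y$ alone. Thus $(x,y)$ is an equilibrium if and only if it is a saddle point of $\Lambda_\theta$ on $X\times Y$, where $x$ minimizes and $y$ maximizes.

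**One saddle point.** The coefficient of $x_j$ in $\Lambda_\theta$ is
$$\rho_j(y)=c_j-y_j+\sum_{i>j}W_{ij}y_i .$$
Define $y^*$ from last gate to first by
$$y^*_j=c_j+\sum_{i>j}W_{ij}y^*_i\ \text{ if }x^*_j>0,\qquad y^*_j=0\ \text{ otherwise}.$$
By (3) and induction, $0\le y^*_j<2c_j$. Moreover:

- if $x_j^*>0$, then $y_j^*>0$, $\rho_j(y^*)=0$ and $z^\theta_j(x^*)=x^*_j$;
- if $x_j^*=0$, then $y_j^*=0$, $\rho_j(y^*)>0$ and $z^\theta_j(x^*)\le0$.

So $(x^*,y^*)$ is a saddle point, and neither of the sum constraints of $X$ and $Y$ is tight at it. If $x$ is a state, then $x=x^*$, and $(x,y^*)$ is an equilibrium.

**Every equilibrium is a state.** Let $(x,y)$ be an equilibrium. Saddle points are interchangeable, so $(x,y^*)$ and $(x^*,y)$ are saddle points of $\Lambda_\theta$ as well.

Since $x$ is a best response to $y^*$, we have $x_j=0$ whenever $x^*_j=0$. Since $y^*$ is a best response to $x$ and its sum constraint is slack, we have $x_j=z_j^\theta(x)$ whenever $y_j^*>0$, that is, whenever $x^*_j>0$. Induction on $j$ gives $x=x^*$. As $\theta_i=1-x_{o_i}$, the vector $x$ is a state.

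**Uniqueness.** Suppose that the state is regular. If $x_j^*=0$, then $z_j^\theta(x^*)<0$, so the best response $y$ has $y_j=0$. If $x^*_j>0$, then $\rho_j(y)=0$, because $x^*$ is a best response to $y$ and its sum constraint is slack. These are the equations that define $y^*$. Hence $y=y^*$. ∎

### B.2 Proof of Lemma 4.2

Let the formula have $\nu\ge1$ variables, and put $\varepsilon=2^{-\nu-2}$. Write $\zeta=x_1$, which lies in $[0,1]$ in every state.

**The network.** Let $t_1=2\zeta-1$. For $i=1,\dots,\nu+1$, introduce gates
$$p_i=[t_i]_+,\qquad q_i=[-t_i]_+,$$
where $t_{i+1}=2(p_i+q_i)-1=2|t_i|-1$. All $t_i$ lie in $[-1,1]$.

Associate $p_i$ with the positive literal of variable $i$, and $q_i$ with its negative literal. For each clause $\gamma$, introduce a gate
$$v_\gamma=\Big[1-\varepsilon^{-1}\sum_{\text{literals of }\gamma}(\text{associated gate})\Big]_+ .$$
Define the affine expressions
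$$h=p_{\nu+1}+q_{\nu+1}=|t_{\nu+1}|,\qquad g=\tfrac12-h-\sum_\gamma v_\gamma .$$
The last gate is $x_N=[1-\zeta-\varepsilon g]_+$.

**Reading an assignment.** Suppose that $h\le1/2$. We have $|t_i|=(1+t_{i+1})/2$, so both $|t_i|$ and $1-|t_i|$ are at least $(1-|t_{i+1}|)/2$. By backward induction,
$$2\varepsilon\le|t_i|\le1-2\varepsilon\quad(i\le\nu),\qquad\text{and hence}\qquad\varepsilon\le\zeta\le1-\varepsilon .$$
The signs of $t_1,\dots,t_\nu$ define a truth assignment. The gate of a true literal is at least $2\varepsilon$, and that of a false literal is $0$. So a satisfied clause has gate input at most $-1$ and $v_\gamma=0$, while an unsatisfied clause has $v_\gamma=1$.

**The states.** The input to the last gate is always positive. If $h>1/2$, this holds because $g<0$. If $h\le1/2$, it holds because $\varepsilon g\le\varepsilon/2<1-\zeta$. The feedback equation therefore reads
$$\zeta=[\zeta+\varepsilon g]_+ .$$

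At $\zeta=0$ we have $t_1=-1$ and $t_i=1$ for $i>1$. Thus $h=1$ and $g<0$, so this is a state. It is regular: no $t_i$ is zero, every clause gate has an odd integer as its input, and the first gate has input $\varepsilon g<0$.

A value $\zeta>0$ gives a state exactly when $g=0$. This requires $h\le1/2$, so every $v_\gamma$ is $0$ or $1$. Hence $g=0$ holds exactly when the assignment is satisfying and $t_{\nu+1}=\pm1/2$.

Each assignment, together with each of these two values, determines a unique $\zeta\in(0,1)$ through $t_i=\pm(1+t_{i+1})/2$. The bounds above show that all these states are regular. There are $2J$ of them, which gives $2J+1$ states in total. ∎
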